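\documentclass[10pt,a4paper]{article}
\usepackage[hscale=0.7,vscale=0.75]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[square]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\cf}{\mathit{cf}}
\newcommand{\adw}{\mathit{ad}^w}
\newcommand{\cow}{\mathit{co}^w}
\newcommand{\prw}{\mathit{pr}^w}
\newcommand{\grw}{\mathit{gr}^w}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\Ch}{\mathit{Ch}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\NP}{\textrm{NP}}
\newcommand{\PSPACE}{\textrm{PSPACE}}

\title{What Weak Admissibility Can Express}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weak admissibility modifies Dung's semantics of abstract argumentation so
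that attackers that are themselves unacceptable can be ignored. The
complexity of the resulting semantics is known, but their signatures, the
collections of extensions that they can produce, have not been determined.
We determine all four of them. The weakly admissible sets of a framework can
form any collection that contains the empty set. The weakly preferred and the
weakly grounded extensions can form any non-empty antichain. Collections of
weakly complete extensions are characterized by two conditions that can be
checked in polynomial time. We also show that a sequence of realizable
collections has frameworks of polynomial size exactly when its membership
problem is in \PSPACE/poly, and that realizing weakly admissible sets and
weakly complete extensions jointly is \NP-complete.
\end{abstract}

\section{Introduction}

In abstract argumentation \citep{Dung95}, a debate is modeled as a directed
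graph of arguments and attacks. A semantics assigns to the graph its
\emph{extensions}, the sets of arguments that can be accepted together. Dung's
semantics require an extension to counter every attack. As a result, an
argument that defeats itself, directly or through an odd cycle, can still
block others. \citet{BBU20a} addressed this long-standing problem with
\emph{weak admissibility}, under which an attacker counts only if it is
acceptable in what remains of the framework. From this notion they derived
weakly complete, weakly preferred and weakly grounded extensions.

Three basic questions are asked of any argumentation semantics: whether
extensions exist and are unique, when one framework can replace another, and
what can be expressed \citep{Baumann18}. The last one was made precise by
\citet{DDLW15}. The \emph{signature} of a semantics consists of all
collections of sets that arise as the extensions of some framework. Dunne et
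al.\ characterized the signatures of most standard semantics, and obtained
necessary conditions for the complete one. Their results show substantial
limitations. For instance, no framework has the preferred extensions
$\{a,b\}$, $\{a,c\}$ and $\{b,c\}$. The established way to overcome this is to
enrich the syntax by collective attacks \citep{DFW19}.

For the weak semantics, the first two questions were answered by
\citet{BBU20a,BBU20b}. Their principles were studied by \citet{DRT20}, and
\citet{DUW22} showed that the standard reasoning problems, except the trivial
ones, are \PSPACE-complete. To our knowledge, the third question has remained
open. The complexity results do not answer it. A hardness proof controls the
outcome of one query, whereas a realization has to control every extension.
Indeed, preferred and semi-stable semantics differ in complexity and yet have
the same signature \citep{DDLW15}.

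In this paper we answer the question for all four weak semantics. A small
framework already shows that the classical limitations disappear. Take the
arguments $y$, $g$, and $x$, $e_x$ for $x\in\{a,b,c\}$, with the attacks
\[
  \{(y,g)\}\;\cup\;\{(x,e_x),\ (e_x,y),\ (y,x),\ (g,e_x)\mid x\in\{a,b,c\}\}.
\]
The argument $y$ becomes a serious attacker only after all three arguments
$e_x$ have been defeated, and $g$ keeps these from being accepted themselves.
By Lemma~\ref{lem:filter} below, the weakly admissible sets are the proper
subsets of $\{a,b,c\}$. Hence the weakly preferred extensions are the three
pairs above.

\paragraph{Main Contributions}
Our main tool is a polynomial-time translation from quantified Boolean
formulas into frameworks. It turns the models of the formula into exactly the
weakly admissible sets, and it lets us prescribe the attacks among the
arguments that occur in them. From it we obtain the four signatures. Three are
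as large as the definitions permit. The weakly complete signature has real
restrictions, and is incomparable with its classical counterpart.

A second group of results concerns the cost of realization. We determine which
collections have frameworks of polynomial size, and bound the number of
arguments needed in the worst case. In particular, the answer sets of a
consistent disjunctive logic program can be turned efficiently into the weakly
preferred extensions of an ordinary Dung framework. Finally, we prove that
joint realizability under weakly admissible and weakly complete semantics is
\NP-complete, although each of the two problems is tractable on its own.

\section{Preliminaries}

All sets are finite. An \emph{(argumentation) framework} is a pair $F=(A,R)$
with $R\subseteq A\times A$. If $(a,b)\in R$, then $a$ \emph{attacks} $b$. A
set attacks an argument if one of its members does, and an \emph{attacker} of
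a set is an argument that attacks one of its members. We write $E^+$ for the
set of arguments attacked by $E$. A set $E\subseteq A$ is \emph{conflict-free},
written $E\in\cf(F)$, if $E\cap E^+=\emptyset$. By $F-D$ we denote the
restriction of $F$ to $A\setminus D$. The \emph{reduct} of $F$ with respect to
$E$ is $F^E=F-(E\cup E^+)$. If $S$ is a set of arguments of $F^E$, then
$(F^E)^S=F^{E\cup S}$.

The next two definitions are due to \citet{BBU20a}.

\begin{definition}
A set $E\in\cf(F)$ is \emph{weakly admissible}, written $E\in\adw(F)$, if no
attacker of $E$ belongs to $\Acc(F^E)$. Here $\Acc(F')=\bigcup\adw(F')$ is the
set of \emph{acceptable} arguments of a framework $F'$.
\end{definition}

The empty set has no attackers, and every other set has a reduct smaller than
$F$. So the recursion is well founded, and $\emptyset\in\adw(F)$. An
unattacked argument is acceptable. We call $F$ \emph{void} if
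$\Acc(F)=\emptyset$.

\begin{definition}
A set $E$ \emph{weakly defends} a set $X$ in $F$ if for every attacker $y$ of
$X$,
\begin{enumerate}
\item $E$ attacks $y$, or
\item $y\notin E\cup\Acc(F^E)$ and $X$ is contained in a weakly admissible set
  of $F$.
\end{enumerate}
A set $E\in\adw(F)$ is \emph{weakly complete} if it weakly defends no proper
superset of itself. It is \emph{weakly grounded} if it is inclusion-minimal
among the weakly complete sets, and \emph{weakly preferred} if it is
inclusion-maximal in $\adw(F)$. These collections are denoted by $\cow(F)$,
$\grw(F)$ and $\prw(F)$.
\end{definition}

A framework $F$ \emph{realizes} a collection $\cS$ under a semantics $\sigma$
if $\sigma(F)=\cS$. As usual, $F$ may have arguments that occur in no member
of $\cS$. The \emph{signature} $\Sigma_\sigma$ consists of all collections
that are realizable under $\sigma$.

The ``only if'' part of the following result is the modularization property of
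\citet{BBU20b}. We include the short proof.

\begin{proposition}\label{prop:mod}
Let $E\in\adw(F)$ and let $S$ be a set of arguments of $F^E$. Then
$S\in\adw(F^E)$ if and only if $E\cup S\in\adw(F)$. Consequently,
\[
  \Acc(F^E)=\bigcup\{T\setminus E\mid E\subseteq T\in\adw(F)\}.
\]
\end{proposition}
\begin{proof}
($\Leftarrow$) The set $S$ is conflict-free. Each of its attackers is an
attacker of $E\cup S$, and so is not acceptable in $F^{E\cup S}=(F^E)^S$.

($\Rightarrow$) We use induction on the number of arguments, and may assume
$E\neq\emptyset$. The set $E$ attacks no argument of $F^E$, and no member of
$S\subseteq\Acc(F^E)$ attacks $E$. Thus $E\cup S$ is conflict-free. Let
$y\in\Acc(F^{E\cup S})$. Since $S\in\adw(F^E)$, $y$ is not an attacker of $S$.
The induction hypothesis for $F^E$ and $S$ gives $y\in\Acc(F^E)$, so $y$ is
not an attacker of $E$ either.

For the last assertion, note that if $T\supseteq E$ is conflict-free, then
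$T\setminus E$ consists of arguments of $F^E$.
\end{proof}

We say that an argument $x$ \emph{extends} a set $E$ in a collection $\cS$ if
$x\notin E$ and $E\cup\{x\}$ is contained in a member of $\cS$. With this
notion, weak completeness can be stated without recursion.

\begin{proposition}\label{prop:co}
A set $E\in\adw(F)$ is weakly complete if and only if every argument that
extends $E$ in $\adw(F)$ is attacked by some $T\in\adw(F)$ with
$E\subseteq T$.
\end{proposition}
\begin{proof}
If $E$ weakly defends a set, it weakly defends all its subsets. Hence $E$ is
weakly complete if and only if it weakly defends no set $E\cup\{x\}$ with
$x\notin E$.

Suppose that $x\notin E$ does not extend $E$, and that $E$ weakly defends
$E\cup\{x\}$. The second alternative in the definition is unavailable, so $E$
attacks all attackers of $E\cup\{x\}$. As $E$ is conflict-free, none of these
attackers lies in $E$. Thus $x\notin E^+$, and therefore $x$ is not one of the
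attackers either. So $E\cup\{x\}$ is conflict-free, and its reduct contains
none of its attackers. It is then weakly admissible, and $x$ does extend $E$,
a contradiction.

Now suppose that $x$ extends $E$. Then $E\cup\{x\}$ is conflict-free, so it
has no attacker in $E$. Moreover, $E^+\cap\Acc(F^E)=\emptyset$. Hence $E$
weakly defends $E\cup\{x\}$ if and only if no attacker of $E\cup\{x\}$ lies in
$\Acc(F^E)$. No attacker of $E$ does, since $E\in\adw(F)$. By
Proposition~\ref{prop:mod}, an attacker of $x$ does if and only if some weakly
admissible $T\supseteq E$ attacks $x$.
\end{proof}

In particular, weakly preferred sets are weakly complete. Thus $\cow(F)$ is
non-empty, and every weakly admissible set is contained in one of its members.
We also see that $\cow(F)$, and with it $\grw(F)$, depends only on $\adw(F)$
and on the attacks within $\Acc(F)$.

\section{Translation from Quantified Boolean Formulas}

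We now show that both of these can be chosen freely, provided that the
intended sets are conflict-free and include $\emptyset$. We first build a
framework that evaluates a formula, in the sense that deleting arguments makes
it void or non-void according to the truth value. We then attach it to a given
framework so that none of the new arguments is acceptable. The idea of
simulating quantifier alternation by the recursion in weak admissibility comes
from the hardness proof of \citet{DUW22}. The attachment is what allows us to
control all extensions.

\begin{definition}
Let $H$ be a framework with argument set $B$. Let $M$ be a non-empty set of
fresh arguments, called \emph{moves}, and let $D_m\subseteq B$ for each
$m\in M$. The \emph{choice framework} $\Ch(H,(D_m)_{m\in M})$ is obtained from
$H$ by adding $M$, a fresh argument $g$, and the following attacks:
\begin{enumerate}
\item each move $m$ attacks all other moves, $g$, and the members of $D_m$;
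\item each member of $B$ attacks all moves;
\item $g$ attacks all members of $B$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:choice}
Let $D\subseteq B\cup M$ with $M\not\subseteq D$. Then
$\Ch(H,(D_m)_{m\in M})-D$ is non-void if and only if $H-(D\cup D_m)$ is void
for some $m\in M\setminus D$.
\end{lemma}
\begin{proof}
Deleting $D$ leaves a choice framework over $H-D$, so we may assume
$D=\emptyset$. The argument $g$ and each move are in conflict with all other
arguments. Hence a non-empty conflict-free set $S$ is a subset of $B$, or
$\{g\}$, or $\{m\}$ for a move $m$.

If $S\subseteq B$, the reduct contains $g$ and no move. There $g$ is
unattacked, and it is an attacker of $S$. So $S$ is not weakly admissible.

If $S=\{g\}$, the reduct consists of the moves. Each move is acceptable there,
because it attacks all the others, and each move attacks $g$. So $S$ is not
weakly admissible.

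If $S=\{m\}$, the reduct is $H-D_m$, and all its arguments attack $m$. So $S$
is weakly admissible if and only if $H-D_m$ is void.
\end{proof}

We consider quantified Boolean formulas (QBFs) in prenex form with a matrix in
conjunctive normal form. Every QBF can be brought into this form in polynomial
time. We identify an assignment with its set of true variables. If a set
$D(v)$ is given for each variable $v$, we write $D(T)=\bigcup_{v\in T}D(v)$.

\begin{lemma}\label{lem:qbf}
Let $\Phi$ be a QBF with free variables in $X$, $k$ quantifiers and $c$
clauses. One can construct in polynomial time a framework $H$ with
$O(|X|+k+c+1)$ arguments, and sets $D(x)$ of arguments of $H$ for $x\in X$,
such that for all $E\subseteq X$,
\[
  H-D(E)\text{ is non-void if and only if } E\models\Phi.
\]
\end{lemma}
\begin{proof}
After adding at most $k+1$ dummy quantifiers, we have
$\Phi=\exists z_r\forall z_{r-1}\cdots\exists z_1\,\varphi$ with $r$ odd and
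strictly alternating quantifiers. Let $\Phi_i$ be the subformula in which
$z_1,\dots,z_i$ are bound, so that $\Phi_0=\varphi$ and $\Phi_r=\Phi$. Let
$W=X\cup\{z_1,\dots,z_r\}$.

Let $L$ be the framework without attacks whose arguments are $\ell$ and
$\ell_v$ for $v\in W$. Let $H_0$ be the choice framework over $L$ with the
following moves. There is a move $m_0$ with $D_{m_0}=\emptyset$. For each
clause $C$ there is a move $m_C$, and $D_{m_C}$ contains all arguments of $L$
except the $\ell_v$ with $\neg v\in C$. For $v\in W$, we set
\[
  D(v)=\{\ell_v\}\cup\{m_C\mid v\text{ occurs positively in }C\}.
\]
For $1\le i\le r$, let $H_i$ be the choice framework over $H_{i-1}$ with two
moves, whose sets are $\emptyset$ and $D(z_i)$. We claim that for all
$T\subseteq W\setminus\{z_1,\dots,z_i\}$,
\[
  H_i-D(T)\text{ is non-void if and only if }
  \begin{cases}
    T\not\models\Phi_i & \text{for even } i,\\
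    T\models\Phi_i & \text{for odd } i.
  \end{cases}
\]

Let $i=0$. Since $m_0\notin D(T)$, Lemma~\ref{lem:choice} applies. A framework
without attacks is void only if it is empty. The move $m_0$ leaves $\ell$ in
place, so it is never a witness. The move $m_C$ lies outside $D(T)$ exactly
when all positive literals of $C$ are false. The framework
$L-(D(T)\cup D_{m_C})$ is empty exactly when all negative literals of $C$ are
false. Thus $H_0-D(T)$ is non-void if and only if $T$ falsifies a clause.

Let $i>0$. By Lemma~\ref{lem:choice}, $H_i-D(T)$ is non-void if and only if
$H_{i-1}-D(T')$ is void for some $T'\in\{T,\,T\cup\{z_i\}\}$. For odd $i$, the
induction hypothesis turns this into $T\models\exists z_i\Phi_{i-1}$. For even
$i$, it turns it into $T\not\models\forall z_i\Phi_{i-1}$. This proves the
claim, and $H=H_r$ is as required.
\end{proof}

Next, let $G$ be a framework with argument set $X$. Let $H$ be a framework
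with argument set $B$, disjoint from $X$, and let $D(x)\subseteq B$ for
$x\in X$. We define $G[H,D]$ as the union of $G$ and $H$, together with two
fresh arguments $y,g$ and the attacks
\[
  \{(y,g)\}\cup\{(g,b),\,(b,y)\mid b\in B\}\cup\{(y,x)\mid x\in X\}
  \cup\{(x,b)\mid x\in X,\ b\in D(x)\}.
\]
The framework in the introduction is of this form.

\begin{lemma}\label{lem:filter}
Let $\cA=\{E\subseteq X\mid H-D(E)\text{ is non-void}\}$. If
$\emptyset\in\cA\subseteq\cf(G)$, then $\adw(G[H,D])=\cA$.
\end{lemma}
\begin{proof}
Let $F=G[H,D]$. For $E,Y\subseteq X$, let $F(E,Y)$ be the restriction of $F$
to $Y\cup\{y,g\}\cup(B\setminus D(E))$. Then $F=F(\emptyset,X)$. For
$S\subseteq Y$, the reduct $F(E,Y)^S$ has the form $F(E\cup S,Y')$ for some
$Y'\subseteq Y$. We first show:
\begin{itemize}
\item[($*$)] In $F(E,Y)$, every weakly admissible set other than $\{y\}$ is a
  subset of $Y$. The set $\{y\}$ is weakly admissible if and only if
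  $E\notin\cA$.
\end{itemize}
Let $S\not\subseteq Y$ be conflict-free in $F(E,Y)$. There are three cases.

If $y\in S$, then $S=\{y\}$, because $y$ is in conflict with all other
arguments. The reduct is $H-D(E)$, and all its arguments attack $y$. So $S$ is
weakly admissible if and only if $H-D(E)$ is void, that is, $E\notin\cA$.

If $g\in S$, then $S\subseteq Y\cup\{g\}$. The reduct contains $y$ and no
member of $B$. There $y$ is unattacked, and it attacks $g$. So $S$ is not
weakly admissible.

Otherwise, $S\subseteq Y\cup B$ and $S$ meets $B$. The reduct contains $g$ but
not $y$. There $g$ is unattacked, and it is an attacker of $S$. Again $S$ is
not weakly admissible. This proves~($*$).

Since $\emptyset\in\cA$, ($*$) shows that every weakly admissible set of $F$
is a subset of $X$. So let $E\subseteq X$ be conflict-free, and write
$F^E=F(E,Y)$.

If $E\notin\cA$, then $E\neq\emptyset$, and so $y$ is an attacker of $E$. By
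($*$), $y\in\Acc(F^E)$. Hence $E\notin\adw(F)$.

Let $E\in\cA$, and assume that some $S\in\adw(F^E)$ contains an attacker of
$E$. By ($*$), $S\subseteq Y$. The set $E\cup S$ is not conflict-free in $G$,
so $E\cup S\notin\cA$. Applying ($*$) to $(F^E)^S=F(E\cup S,Y')$, we find that
$y$ is acceptable in this reduct. As $S\neq\emptyset$, $y$ is an attacker of
$S$. This contradicts $S\in\adw(F^E)$. Hence $E\in\adw(F)$. All members of
$\cA$ are conflict-free, so the proof is complete.
\end{proof}

Lemmas~\ref{lem:qbf} and~\ref{lem:filter} together give the result announced
above.

\begin{theorem}\label{thm:trans}
Let $G$ be a framework with argument set $X$. Let $\Phi$ be a QBF with free
variables in $X$, $k$ quantifiers and $c$ clauses. Assume that
$\cA=\{E\subseteq X\mid E\models\Phi\}$ satisfies
$\emptyset\in\cA\subseteq\cf(G)$. Then one can construct in polynomial time a
framework $F$ with $O(|X|+k+c+1)$ arguments such that $\adw(F)=\cA$ and the
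restriction of $F$ to $X$ is $G$.
\end{theorem}

Every collection of subsets of $X$ is the set of models of a formula. So the
theorem yields a framework for every $\cA$ with
$\emptyset\in\cA\subseteq\cf(G)$.

\section{Expressive Power of the Weak Semantics}

We first derive the four signatures. We then turn to the size of
realizations, and finally to joint realizability.

\subsection{Signatures}

Taking for $G$ a framework without attacks settles three of the four cases.

\begin{theorem}\label{thm:three}
The signature $\Sigma_{\adw}$ consists of all collections that contain
$\emptyset$. Each of $\Sigma_{\prw}$ and $\Sigma_{\grw}$ consists of all
non-empty antichains. Moreover, for every non-empty antichain $\cS$ there is a
framework $F$ with $\cow(F)=\grw(F)=\prw(F)=\cS$.
\end{theorem}
\begin{proof}
The conditions are necessary, since $\emptyset\in\adw(F)$ and
$\cow(F)\neq\emptyset$. For $\adw$, sufficiency is immediate from
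Theorem~\ref{thm:trans}.

Let $\cS$ be a non-empty antichain. We apply Theorem~\ref{thm:trans} to
$\cS\cup\{\emptyset\}$ and a framework $G$ without attacks. Then
$\prw(F)=\cS$, and so $\cS\subseteq\cow(F)$. If $\emptyset\notin\cS$, choose
$x\in\bigcup\cS$. It extends $\emptyset$, and no weakly admissible set attacks
it. By Proposition~\ref{prop:co}, $\emptyset\notin\cow(F)$. Thus
$\cow(F)=\cS$, and hence also $\grw(F)=\cS$.
\end{proof}

Weakly complete semantics is more restricted. Two arguments are
\emph{incompatible} in $\cS$ if no member of $\cS$ contains both.

\begin{definition}
A collection $\cS$ is called
\begin{enumerate}
\item \emph{contested} if, whenever an argument $x$ extends a set $E\in\cS$ in
  $\cS$, some $T\in\cS$ with $E\subseteq T$ contains an argument incompatible
  with $x$;
\item \emph{rooted} if $\emptyset\in\cS$, or some $x\in\bigcup\cS$ extends no
  member of $\cS$.
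\end{enumerate}
\end{definition}

Note that a rooted collection is non-empty.

\begin{theorem}\label{thm:nec}
For every framework $F$, the collection $\cow(F)$ is contested and rooted.
\end{theorem}
\begin{proof}
Let $\cS=\cow(F)$. Every weakly admissible set lies in a member of $\cS$.
Hence extending a set in $\cS$ is the same as extending it in $\adw(F)$, and
$\bigcup\cS=\Acc(F)$.

Let $x$ extend $E\in\cS$. By Proposition~\ref{prop:co}, some weakly admissible
$T\supseteq E$ contains an attacker $a$ of $x$. Enlarging $T$, we may assume
$T\in\cS$. The members of $\cS$ are conflict-free, so $a$ and $x$ are
incompatible. Thus $\cS$ is contested.

Assume $\emptyset\notin\cS$. By Proposition~\ref{prop:co} for $E=\emptyset$,
some $x\in\Acc(F)$ is attacked by no weakly admissible set. By the same
proposition, $x$ cannot extend a weakly complete set. Thus $\cS$ is rooted.
\end{proof}

There are no further restrictions.

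\begin{theorem}\label{thm:suf}
For every contested and rooted collection $\cS$, there is a framework $F$ with
$\cow(F)=\cS$.
\end{theorem}
\begin{proof}
Let $X=\bigcup\cS$. If $\emptyset\in\cS$, let $X_0=\emptyset$. Otherwise, let
$X_0=\{x_0\}$, where $x_0\in X$ extends no member of $\cS$. Let $G$ be the
framework on $X$ in which $a$ attacks $x$ if and only if $x\notin X_0$ and $a$
is incompatible with $x$. All members of $\cS$ are conflict-free in $G$.
Theorem~\ref{thm:trans} yields a framework $F$ that restricts to $G$ and has
$\adw(F)=\cS\cup\{\emptyset\}$.

Let $E\in\cS$, and let $x$ extend $E$ in $\adw(F)$. Then $x$ extends $E$ in
$\cS$, so $x\notin X_0$. As $\cS$ is contested, some $T\in\cS$ with
$E\subseteq T$ contains an argument incompatible with $x$. This argument
attacks $x$. By Proposition~\ref{prop:co}, $E\in\cow(F)$.

If $\emptyset\notin\cS$, then $x_0$ extends $\emptyset$ and has no attacker in
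$X$. So $\emptyset\notin\cow(F)$. It follows that $\cow(F)=\cS$.
\end{proof}

Thus $\Sigma_{\cow}$ consists exactly of the contested and rooted collections.
For each of the four semantics, realizability of an explicitly given
collection can therefore be decided in polynomial time.

Some examples show how these signatures relate to Dung's. We abbreviate
$\{a,b\}$ by $ab$. In Dung's setting, a conflict-free union of admissible sets
is admissible. Hence $\{ab,ac,bc\}$ is not realizable under preferred
semantics, and the proper subsets of $abc$ are not realizable under admissible
semantics. So the weak signatures are strictly larger in both cases.

The two complete signatures are incomparable. The collection $\{ab,ac,bc\}$
belongs to $\Sigma_{\cow}$, but it has no least element, as a collection of
complete extensions must. Conversely, if $a$ and $b$ attack each other and $b$
attacks itself, the complete extensions are $\emptyset$ and $\{a\}$. This
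collection is rooted but not contested. Finally, $\{a,b,c,d,ab,bc,cd,da\}$ is
contested but not rooted, so neither of the two conditions can be dropped.

\subsection{Size of Realizations}

Let $X_n=\{x_1,\dots,x_n\}$. The \emph{membership language} of a sequence of
collections $\cS_n\subseteq 2^{X_n}$ consists of the characteristic vectors of
the members of all $\cS_n$.

\begin{theorem}\label{thm:succ}
Let $\sigma\in\{\adw,\cow,\grw,\prw\}$, and let $\cS_n\in\Sigma_\sigma$ with
$\cS_n\subseteq2^{X_n}$ for all $n$. There are frameworks $F_n$ of size
polynomial in $n$ with $\sigma(F_n)=\cS_n$ if and only if the membership
language is in $\PSPACE/\mathrm{poly}$.
\end{theorem}
\begin{proof}
($\Rightarrow$) Whether $E\in\adw(F)$ can be decided in polynomial space by
following the definition, since the depth of the recursion is at most the
number of arguments. The other three semantics only add quantifiers over sets
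of arguments. We use $F_n$ as the advice.

($\Leftarrow$) By the construction of \citet{SM73}, acceptance by a
polynomial-space machine on inputs of length $n$ is expressed by a QBF of
polynomial size whose free variables are the input bits. Fixing the advice, we
obtain a QBF of polynomial size whose models are $\cS_n\cup\{\emptyset\}$. The
proofs of Theorems~\ref{thm:three} and~\ref{thm:suf} apply
Theorem~\ref{thm:trans} to exactly this collection, with a framework $G$ of at
most $n$ arguments. Variables outside $\bigcup\cS_n$ can be set to false. The
resulting frameworks have polynomial size.
\end{proof}

For antichains $G$ has no attacks, and the construction is uniform. This gives
efficient translations that preserve the extensions exactly, the kind studied
for classical semantics by \citet{DW11}. We state the case of answer sets
\citep{GL91}.

\begin{corollary}
Given a propositional disjunctive logic program $P$ that has an answer set,
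one can compute in polynomial time a framework whose weakly complete, weakly
grounded and weakly preferred extensions are exactly the answer sets of $P$.
\end{corollary}
\begin{proof}
The answer sets of $P$ form an antichain. A set $E$ of atoms is an answer set
if it satisfies $P$ and no proper subset satisfies the Gelfond--Lifschitz
reduct of $P$ with respect to $E$. So a QBF whose models are $\emptyset$ and
the answer sets can be computed in polynomial time. We conclude as in the
proof of Theorem~\ref{thm:three}.
\end{proof}

The same proof applies to the stable, preferred, semi-stable and stage
extensions of a framework, with or without collective attacks, whenever at
least one such extension exists.

For arbitrary collections, the number of arguments needed is about the square
root of the number of candidate sets. The proof uses two standard techniques
from circuit complexity, splitting a truth table into rows and columns, and
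counting.

\begin{theorem}\label{thm:size}
Let $\sigma\in\{\adw,\cow,\grw,\prw\}$. Every $\cS\in\Sigma_\sigma$ with
$\cS\subseteq2^{X_n}$ is realized by a framework with $O(2^{n/2})$ arguments.
Some such collections require $\Omega(2^{n/2})$ arguments if $\sigma=\adw$,
and $\Omega(2^{n/2}/n^{1/4})$ arguments in the other three cases.
\end{theorem}
\begin{proof}
For the upper bound, it suffices to define $\cA=\cS\cup\{\emptyset\}$ by a QBF
with $O(2^{n/2})$ quantifiers and clauses. We split $X_n$ into two ordered
halves. For each assignment $\alpha$ to an initial segment of a half, we
introduce a variable $p_\alpha$, and we force it to be true exactly when the
input agrees with $\alpha$. This takes one unit clause if $\alpha$ is empty.
Otherwise it takes three clauses, since $p_\alpha$ is the conjunction of one
literal and the variable for the preceding segment. For each assignment
$\alpha$ to the entire first half, we add the clause
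\[
  \neg p_\alpha\vee\bigvee\{p_\beta\mid\beta\text{ assigns the entire second
  half, and }\alpha\cup\beta\in\cA\}.
\]
Quantifying all new variables existentially gives the desired formula.

For the lower bounds, consider frameworks with at most $m$ arguments. After
renaming the arguments outside $X_n$, there are at most $2^{n+m+m^2}$ of them.
There are $2^{2^n-1}$ collections over $X_n$ that contain $\emptyset$, which
forces $m=\Omega(2^{n/2})$ for $\adw$. There are
$2^{\binom{n}{\lfloor n/2\rfloor}}-1$ non-empty collections of sets of size
$\lfloor n/2\rfloor$. By Theorem~\ref{thm:three}, all of them belong to the
other three signatures. As
$\binom{n}{\lfloor n/2\rfloor}=\Theta(2^n/\sqrt n)$, the second bound follows.
\end{proof}

\subsection{Joint Realizability}

\citet{DSLW16} proposed to compare two semantics by asking which pairs of
collections a single framework can realize. For the two weak semantics that
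are not confined to antichains, this problem is hard.

\begin{theorem}
Given collections $\cA$ and $\cC$, it is \NP-complete to decide whether some
framework $F$ satisfies $\adw(F)=\cA$ and $\cow(F)=\cC$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:trans} and Proposition~\ref{prop:co}, such an $F$ exists
if and only if there is a framework $G$ on $\bigcup\cA$ with
$\emptyset\in\cA\subseteq\cf(G)$ for which $\cC$ consists of exactly those
members of $\cA$ that pass the test of Proposition~\ref{prop:co}. We can guess
$G$ and check this in polynomial time.

For hardness, we reduce from 3-colorability of a non-empty graph. We use
arguments $x_1,x_2,x_3,z$, arguments $e_v,f_v,y_v$ for each vertex $v$, and an
argument $e_{uv}$ for each edge $uv$. Let $\cA$ consist of $\emptyset$ and,
for all vertices $v$ and edges $uv$, the sets
\begin{align*}
  &\{e_v\},&&\{e_v,x_1,x_2,x_3\},\ \{e_v,y_v\},\ \{e_v,z\},\\
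  &\{f_v\},&&\{f_v,y_v\},\ \{f_v,z\},\\
  &\{e_{uv}\},&&\{e_{uv},x_1,x_2,x_3\},\ \{e_{uv},y_u\},\ \{e_{uv},y_v\}.
\end{align*}
Let $\cC$ be obtained from $\cA$ by removing $\emptyset$ and all sets
$\{e_v\}$.

Assume that $F$ realizes the pair. We apply Proposition~\ref{prop:co} three
times. First, $\{f_v\}$ is weakly complete, so $y_v$ and $z$ attack each
other. Second, $\{e_v\}$ is not weakly complete. The argument that witnesses
this can be neither $y_v$ nor $z$, so it is some $x_i$, and $y_v$ does not
attack this $x_i$. We give $v$ such a color $i$. Third, $\{e_{uv}\}$ is weakly
complete, so every $x_i$ is attacked by $y_u$ or by $y_v$. Hence $u$ and $v$
have different colors.

Conversely, let a proper coloring be given. In $G$, let $y_v$ and $z$ attack
each other, let $x_1$ attack every $y_v$, and let $y_v$ attack $x_i$ unless
$v$ has color $i$. There are no other attacks. All members of $\cA$ are
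conflict-free. The maximal members pass the test, and so do the sets $\{f_v\}$
and $\{e_{uv}\}$, the latter because the coloring is proper. The set $\{e_v\}$
fails it because of $x_i$, where $i$ is the color of $v$. The empty set fails
it because $e_v$ is unattacked. Thus the pair is realizable.
\end{proof}

\section{Conclusions}

We determined the signatures of weakly admissible, weakly complete, weakly
grounded and weakly preferred semantics. Weak admissibility was designed to
neutralize self-defeating arguments. Our results show that it also lets
ordinary binary attacks express every non-empty antichain of positions, and do
so in polynomial size whenever membership can be tested in polynomial space.

Some questions remain. Our realizations rely on arguments that belong to no
extension, and it is natural to ask which collections can be realized without
them. For the three semantics other than $\adw$, the bounds in
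Theorem~\ref{thm:size} differ by a factor of $n^{1/4}$. Finally, the
signatures of the qualified and semi-qualified variants of \citet{DRT20} are
not covered by our results.

\end{document}
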